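\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}

\title{Sharp Ramsey exponents for ordered triple systems\\ versus monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By the cups-caps theorem of Erd\H{o}s and Szekeres, the $3$-uniform ordered Ramsey number of a monotone path on $s$ vertices versus one on $n$ vertices has order $n^{s-2}$ for fixed $s$. We prove that replacing the short path by a clique changes this by at most a polylogarithmic factor. The best previous upper bound, due to Gishboliner, Jin and Sudakov, had exponent $s^{\Theta(s)}$. More generally, we determine the exponent for every fixed ordered $3$-uniform hypergraph versus a long monotone path, and show that it is always an integer. The main tool is a nearly optimal canonical Ramsey theorem for ordered colors. We also answer two questions of Gishboliner, Jin and Sudakov on non-increasing sets.
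\end{abstract}

\section{Introduction}

A hypergraph is \emph{ordered} if its vertex set carries a linear order, and copies of ordered hypergraphs are required to respect this order. For ordered $k$-uniform hypergraphs $G$ and $H$, the \emph{ordered Ramsey number} $R_<(G,H)$ is the least $N$ for which every red/blue coloring of the $k$-subsets of $[N]$ contains a red $G$ or a blue $H$. We write $K_s^{(k)}$ for the complete $k$-uniform hypergraph on $s$ vertices. The \emph{monotone path} $P_n^{(k)}$ has vertex set $[n]$, and its edges are the sets of $k$ consecutive vertices.

The subject begins with the cups-caps theorem of Erd\H{o}s and Szekeres~\cite{ES}, proved in the course of their work on points in convex position. In the present notation it reads
\begin{equation}\label{eq:ES}
R_<(P_s^{(3)},P_n^{(3)})=\binom{s+n-4}{s-2}+1 .
\end{equation}
Extensions to more colors and higher uniformity were found by Fox, Pach, Sudakov and Suk~\cite{FPSS}, Moshkovitz and Shapira~\cite{MoSh}, and Milans, Stolee and West~\cite{MSW}. For the general theory of ordered Ramsey numbers, see~\cite{BCKK,CFLS} and the survey~\cite{Balko}.

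Much less is known when one of the two paths is replaced by a denser hypergraph. Such problems are closely tied to classical multicolor Ramsey numbers, as shown by Mubayi and Suk~\cite{MS17} and by Suk and Zeng~\cite{SZ}. The basic case is that of a fixed clique versus a long path. Mubayi~\cite{Mubayi} proved that $R_<(K_4^{(3)},P_n^{(3)})=O(n^{21})$, and conjectured that the growth is polynomial for every fixed clique. Combined with a later result of Gir\~ao, Janzer and Janzer~\cite{GJJ}, his argument gives $n^{5+o(1)}$ for $K_4^{(3)}$. For general $s$, Mubayi and Suk~\cite{MS24} obtained a quasipolynomial bound. Gishboliner, Jin and Sudakov~\cite{GJS} then proved the conjecture, with an exponent of the form $s^{\Theta(s)}$; for $s=5$ their exponent is $742$. From below, \eqref{eq:ES} gives $\Omega_s(n^{s-2})$. We show that the lower bound has the right exponent.

\begin{theorem}\label{thm:clique}
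For every $s\ge 3$ there is $C=C(s)$ such that, for all $n\ge3$,
\[
R_<(K_s^{(3)},P_n^{(3)})\le Cn^{s-2}(\log n)^C .
\]
\end{theorem}

The same method determines the exponent for every fixed ordered $3$-uniform hypergraph. The answer is given by a family of product constructions. We order $[m]^d$ lexicographically, and write $\delta(x,y)$ for the first coordinate in which $x$ and $y$ differ.

\begin{definition}\label{def:d}
For a permutation $\pi$ of $[d]$, let $L_\pi(m)$ be the ordered $3$-uniform hypergraph on $[m]^d$ in which $x<y<z$ form an edge if $\pi(\delta(x,y))>\pi(\delta(y,z))$. For an ordered $3$-uniform hypergraph $H$ with at least one edge, let $d(H)$ be the largest $d$ for which there is a permutation $\pi$ of $[d]$ such that none of the hypergraphs $L_\pi(m)$, $m\ge1$, contains $H$.
\end{definition}

We will see that $1\le d(H)\le |V(H)|-2$ and that $d(K_s^{(3)})=s-2$.

\begin{theorem}\label{thm:general}
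Let $H$ be an ordered $3$-uniform hypergraph with at least one edge, and put $d=d(H)$. There is $C=C(H)$ such that, for all $n\ge3$,
\[
\Big(\frac{n-1}{d}\Big)^{d}< R_<(H,P_n^{(3)})\le Cn^{d}(\log n)^C .
\]
\end{theorem}

We deduce Theorem~\ref{thm:general} from a statement about edge-colorings of complete graphs. It is in the spirit of the canonical Ramsey theorem of Erd\H{o}s and Rado~\cite{ER50} and, like the variant proved in~\cite{GJS}, it takes the order of the colors into account. The canonical structure is a hierarchy in which different levels use disjoint intervals of colors.

\begin{definition}\label{def:tree}
Let $\chi:\binom{[N]}2\to[n]$. A \emph{$t$-tree of depth $d$} is a set of $t^d$ vertices, identified with $[t]^d$ in the order-preserving way, together with intervals $I_1(x),\dots,I_d(x)\subseteq[n]$ for each $x\in[t]^d$, such that:
\begin{enumerate}
\item $I_i(x)$ depends only on $i$ and the first $i-1$ coordinates of $x$;
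\item for each $x$, the intervals $I_1(x),\dots,I_d(x)$ are pairwise disjoint;
\item $\chi(x,y)\in I_{\delta(x,y)}(x)=I_{\delta(x,y)}(y)$ for all $x\ne y$.
\end{enumerate}
In particular, a tree of depth $0$ is a single vertex.
\end{definition}

\begin{theorem}\label{thm:tree}
For all $d\ge1$ and $t\ge2$ there is $C=C(d,t)$ with the following property. If $n\ge2$ and $N\ge Cn^d(\log n)^C$, then every $\chi:\binom{[N]}2\to[n]$ has a monochromatic $K_t$ or a $t$-tree of depth $d+1$.
\end{theorem}

The earlier bounds in~\cite{GJS,MS24} were obtained through a different structure, introduced by Mubayi and Suk. A set of vertices is \emph{non-increasing} if each of its triples $x<y<z$ satisfies $\chi(x,y)\ge\chi(y,z)$ and $\chi(x,z)\in\{\chi(x,y),\chi(y,z)\}$. Let $g(n,s)$ be the least $N$ such that every $\chi:\binom{[N]}2\to[n]$ has a non-increasing set of size $s$. Gishboliner, Jin and Sudakov~\cite{GJS} proved that $g(n,s)=O_s(n^{C(s)})$ with $C(s)=s^{O(s)}$. They asked whether $C(s)$ can be taken polynomial in $s$, and whether $g(n,3)=O(n)$. The first question has a positive answer and the second a negative one.

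\begin{theorem}\label{thm:g}
For all $s\ge3$ and $n\ge2$, we have $\lfloor n/(3s-6)\rfloor^{2s-4}<g(n,s)\le n^{1600s^2}$.
\end{theorem}

\noindent
The lower bound also shows that Theorem~\ref{thm:clique} cannot be obtained by estimating $g(n,s)$.

In Section~\ref{sec:deduce} we deduce Theorems~\ref{thm:clique} and~\ref{thm:general} from Theorem~\ref{thm:tree}, which is proved in Section~\ref{sec:tree}. Section~\ref{sec:g} contains the proof of Theorem~\ref{thm:g}, and Section~\ref{sec:end} discusses what remains open.

\paragraph{Notation:} Logarithms are in base $2$. An \emph{interval} is a nonempty set of consecutive colors. An \emph{$I$-clique} is a vertex set all of whose pairs have colors in $I$. For sets of vertices or of colors, $A<B$ means that every element of $A$ precedes every element of $B$.

\section{Proof of Theorems~\ref{thm:clique} and~\ref{thm:general}}\label{sec:deduce}

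A \emph{$t$-box} in $[T]^k$ is a product $B_1\times\dots\times B_k$ with $|B_i|=t$ for all $i$. Note that a $t$-box inside a $T$-tree is a $t$-tree of the same depth, with the inherited intervals. We use the following classical result here and in the next section.

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:box}
For all $k,t\ge1$ and $\gamma>0$, and all sufficiently large $T$, every subset of $[T]^k$ of size at least $\gamma T^k$ contains a $t$-box.
\end{theorem}

The next lemma shows that $d(H)$ is well defined and that Theorem~\ref{thm:clique} is a special case of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:d}
If $H$ has $s$ vertices and at least one edge, then $1\le d(H)\le s-2$. If moreover $H$ contains $P_s^{(3)}$, then $d(H)=s-2$.
\end{lemma}

\begin{proof}
For $d=1$ the hypergraph $L_\pi(m)$ has no edges, so it does not contain $H$.

For the upper bound, it suffices to find a clique of size $d+1$ in $L_\pi(2)$ for every permutation $\pi$ of $[d]$. We show by induction on $|S|$ that for each $S\subseteq[d]$ there is a clique of size $|S|+1$ whose vertices equal $1$ in all coordinates outside $S$. This is trivial for $S=\emptyset$. Otherwise let $i=\min S$, and take such cliques $A$ and $B$ for the sets $\{j\in S:\pi(j)>\pi(i)\}$ and $\{j\in S:\pi(j)<\pi(i)\}$, respectively. Change the $i$th coordinate of every vertex of $B$ to $2$. Now $A<B$, and $\pi\circ\delta$ is larger than $\pi(i)$ inside $A$, equal to $\pi(i)$ between $A$ and $B$, and smaller than $\pi(i)$ inside $B$. Hence $A\cup B$ is the required clique.

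Finally, along a copy $x_1<\dots<x_s$ of $P_s^{(3)}$ in $L_\pi(m)$, the $s-1$ numbers $\pi(\delta(x_i,x_{i+1}))$ strictly decrease. So there is no such copy when $d=s-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the lower bound, let $\pi$ be a permutation of $[d]$ as in Definition~\ref{def:d}, and put $m=\lceil (n-1)/d\rceil$. Color the edges of $L_\pi(m)$ red and all other triples blue. There is no red $H$. Along a blue monotone path $x_1<\dots<x_k$, the numbers $\pi(\delta(x_i,x_{i+1}))$ are non-decreasing. Thus, for each $j\in[d]$, the steps with $\delta(x_i,x_{i+1})=j$ are consecutive. Each of them increases the $j$th coordinate, so there are at most $m-1$ of them. Hence $k\le d(m-1)+1<n$.

For the upper bound, use the maximality of $d$ to choose $m\ge|V(H)|$ such that $L_\pi(m)$ contains $H$ for every permutation $\pi$ of $[d+1]$. By Theorem~\ref{thm:box}, there is $t\ge m$ such that every subset of $[t]^{d+1}$ of density at least $1/(d+1)!$ contains an $m$-box. Let $N$ be as in Theorem~\ref{thm:tree}, and consider a red/blue coloring of the triples of $[N]$ with no blue $P_n^{(3)}$. As in~\cite{MS24}, for $x<y$ let $\chi(x,y)\in[n]$ be the number of vertices in a longest blue monotone path whose last two vertices are $x,y$; the pair itself counts as a path. If $x<y<z$ is blue then $\chi(x,y)<\chi(y,z)$. Hence
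\begin{equation}\label{eq:red}
\text{every triple $x<y<z$ with $\chi(x,y)\ge\chi(y,z)$ is red.}
\end{equation}

If $\chi$ has a monochromatic $K_t$, then this is a red clique by~\eqref{eq:red}, and it contains $H$. Otherwise Theorem~\ref{thm:tree} gives a $t$-tree of depth $d+1$. For each of its vertices $x$, let $\pi_x$ be the permutation of $[d+1]$ such that $\pi_x(i)<\pi_x(j)$ exactly when $I_i(x)<I_j(x)$. By the choice of $t$, there is an $m$-box on which $\pi_x$ equals a fixed permutation $\pi$. For $x<y<z$ in this box we have $\chi(x,y)\in I_{\delta(x,y)}(y)$ and $\chi(y,z)\in I_{\delta(y,z)}(y)$. So $\pi(\delta(x,y))>\pi(\delta(y,z))$ implies $\chi(x,y)>\chi(y,z)$. By~\eqref{eq:red}, the box spans a red copy of $L_\pi(m)$, and hence of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}

We first outline the argument. Suppose that there is no monochromatic $K_t$ and no tree of depth $d+1$. If an interval $I$ carries many cliques, then it can be used as the top level of a tree. So after passing to a suitable subset, we may assume that there is no tree of depth $d$ avoiding the colors of $I$. We say that the subset \emph{certifies} $I$. If we certify $d+1$ disjoint intervals in a nested sequence of sets, then we reach a set with no tree of depth $0$, which is absurd.

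We look for these intervals by running binary searches in the set of colors. (Repeatedly shrinking a range of colors is also the basis of arguments in~\cite{GJJ,MS24}.) One search lasts at most $\log n$ steps, so more than $d\log n$ steps should involve $d+1$ different searches. The difficulty is that each certification shrinks the vertex set by a large constant factor, whereas we can only afford a factor of $2$ per step. We therefore follow almost all vertices at once, and merge the groups whose searches have reached the same state, whatever the order of their steps. The number of states grows by essentially a factor of $2$ per step.

Merging destroys the nesting, so the resulting intervals are certified one at a time but not jointly. To restore it, we divide the process into a bounded number of \emph{rounds} and use at most one interval from each round. A lemma on nested intervals shows that this restriction costs nothing.

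Throughout the section, $d\ge1$ is fixed, all constants may depend on $d$, and $\chi:\binom{[N]}2\to[n]$ is a coloring. A \emph{family} always means a set of pairwise disjoint intervals. An interval \emph{avoids} a family $F$ if it is disjoint from all members of $F$, and a tree avoids $F$ if all its intervals do.

\begin{definition}\label{def:free}
Let $F$ be a family with $|F|\le d+1$. A vertex set is \emph{$(F,t)$-free} if it contains no $t$-tree of depth $d+1-|F|$ which avoids $F$.
\end{definition}

This property is preserved when we pass to a subset or increase $t$. If $|F|=d+1$, then only the empty set is $(F,t)$-free.

\subsection{Certifying one interval}

Call a triple $(U,\cQ,\cF)$ \emph{$(r,t)$-admissible} if
\begin{itemize}
\item $\cQ$ is a partition of $[n]$ into at most $r$ intervals;
\item $\cF$ is a collection of at most $r$ families, each of size at most $d$;
\item $U\subseteq[N]$ contains no monochromatic $K_t$ and is $(F,t)$-free for every $F\in\cF$.
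\end{itemize}
Given $\cF$, we say that a vertex set $P$ \emph{$T$-certifies} an interval $I$ if $P$ is $(F\cup\{I\},T)$-free for every $F\in\cF$ which $I$ avoids. Every subset of $P$ then also $T$-certifies $I$.

\begin{lemma}\label{lem:one}
For all $r\ge1$ and $t\ge2$ there are $T\ge t$ and $\eta>0$ such that the following holds. If $(U,\cQ,\cF)$ is $(r,t)$-admissible and $|U|\ge1/\eta$, then there are $I\in\cQ$ with $|I|\ge2$ and $P\subseteq U$ with $|P|\ge\eta|U|$ such that $P$ $T$-certifies $I$.
\end{lemma}

\begin{proof}
Let $R$ be the $r$-color Ramsey number of $K_t$. Put $\eta=(2r)^{-r}/R$ and $\gamma=\eta^t/r$. By Theorem~\ref{thm:box}, choose $T\ge t$ such that for each $1\le p\le d$, every subset of $[T]^{pt}$ of density at least $\gamma$ contains a $t$-box.

Suppose that the conclusion fails, and write $\cQ=\{Q_1,\dots,Q_q\}$. We define sets $U=W_0\supseteq W_1\supseteq\dots\supseteq W_q$ with $|W_i|\ge|W_{i-1}|/(2r)$. If $|Q_i|=1$, put $W_i=W_{i-1}$. Otherwise, for each $F\in\cF$ which $Q_i$ avoids, take a maximal collection of vertex-disjoint $T$-trees in $W_{i-1}$ which have depth $d-|F|$ and avoid $F\cup\{Q_i\}$. The vertices of $W_{i-1}$ covered by none of these collections form a set which $T$-certifies $Q_i$. By assumption, this set has size less than $\eta|U|\le|W_{i-1}|/2$. So one of the collections covers at least $|W_{i-1}|/(2r)$ vertices. Let $W_i$ be the set it covers, and let $F_i$ be the corresponding family.

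We have $|W_q|\ge\eta R|U|\ge R$. Every $R$ vertices contain a $Q_i$-clique of size $t$ for some $i$. By double counting, the number of such cliques in $W_q$ is at least
\[
\binom{|W_q|}{t}\Big/\binom Rt\ge (|W_q|/R)^t\ge\eta^t|U|^t .
\]
Hence there is $i$ such that $W_i$ contains at least $\gamma|W_i|^t$ $Q_i$-cliques of size $t$. As $U$ has no monochromatic $K_t$, we have $|Q_i|\ge2$. So $W_i$ is partitioned into $T$-trees of depth $p=d-|F_i|$ avoiding $F_i\cup\{Q_i\}$.

Let $S\subseteq W_i^t$ be the set of increasing $t$-tuples which form $Q_i$-cliques. By averaging, there are trees $Z_1,\dots,Z_t$ of the partition, not necessarily distinct, such that $S$ has density at least $\gamma$ in $Z_1\times\dots\times Z_t$. Identifying this product with $[T]^{pt}$, we find $t$-boxes $A_j\subseteq Z_j$ with $A_1\times\dots\times A_t\subseteq S$. (If $p=0$, take $A_j=Z_j$.) Then $A_1<\dots<A_t$, and all edges between different sets $A_j$ have colors in $Q_i$. Each $A_j$ is a $t$-tree of depth $p$ avoiding $F_i\cup\{Q_i\}$. Using $Q_i$ as the first interval of every vertex, we see that $A_1\cup\dots\cup A_t$ is a $t$-tree of depth $d+1-|F_i|$ avoiding $F_i$. This is impossible, since $U$ is $(F_i,t)$-free.
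\end{proof}

\subsection{Carrying out a round}

The \emph{height} of an interval is $h(I)=\lceil\log|I|\rceil$. If $|I|\ge2$, its two \emph{halves} consist of its first $\lfloor|I|/2\rfloor$ and its last $\lceil|I|/2\rceil$ elements. Both have height at most $h(I)-1$. In the next lemma, the weight of an interval counts the halvings that produced it. The important point is the factor $2^{-w(\cI)}$.

\begin{lemma}\label{lem:round}
For all $r\ge1$ and $t\ge2$ there are integers $T\ge t$ and $C\ge1$ such that the following holds. Let $(U,\cQ,\cF)$ be $(r,t)$-admissible, let $L\ge\max(2,\log N)$, let $1\le\ell\le L$ be an integer, and suppose that $|U|\ge2^\ell L^C$. Then there are a family $\cI$, nonnegative integer weights $w(I)$, $I\in\cI$, with sum $w(\cI)\le\ell$, and a set $U'\subseteq U$ with
\[
|U'|\ge 2^{-w(\cI)}L^{-C}|U|,
\]
such that:
\begin{description}
\item[(a)] Each $I\in\cI$ is a proper subset of some $Q\in\cQ$, and $h(I)\le h(Q)-w(I)$.
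\item[(b)] Each $Q\in\cQ$ contains at most two members of $\cI$, and at most one of positive weight.
\item[(c)] Either $w(\cI)=\ell$, or some $Q\in\cQ$ contains two members of $\cI$.
\item[(d)] $U'$ $T$-certifies every $I\in\cI$.
\end{description}
\end{lemma}

\begin{proof}
Let $T$ and $\eta$ be given by Lemma~\ref{lem:one} for $4r$ and $t$. Implicit constants below depend only on $d,r,t$.

A \emph{state} $\sigma$ assigns to each $Q\in\cQ$ a binary word $\sigma(Q)$, possibly empty. The word describes a sequence of halvings starting from $Q$, and we denote the resulting interval by $Q_\sigma$. The \emph{length} $|\sigma|$ is the total length of the words. Let $\cQ_\sigma$ be the partition obtained by cutting each $Q\in\cQ$ into the part below $Q_\sigma$, the part above $Q_\sigma$, and the two halves of $Q_\sigma$. Here we omit empty parts, and leave $Q_\sigma$ whole if it is a singleton. Then $|\cQ_\sigma|\le4r$.

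We move the vertices of $U$ through the states. Initially all of them are at the state of length $0$. We process the states in order of increasing length, and write $U_\sigma$ for the set of all vertices that arrive at $\sigma$. If $|\sigma|=\ell$, then these vertices \emph{stop} at $\sigma$. If $|\sigma|<\ell$, we apply Lemma~\ref{lem:one} repeatedly with $\cQ_\sigma$ and $\cF$, each time removing at least an $\eta$-fraction of what is left of $U_\sigma$, until fewer than $1/\eta$ vertices remain. The remaining vertices are \emph{discarded}. The removed sets are the \emph{pieces} of $\sigma$, and there are $O(L)$ of them. Each piece $P$ $T$-certifies an interval $I(P)\in\cQ_\sigma$ with at least two elements. There are two possibilities.
\begin{itemize}
\item $I(P)$ is a half of some $Q_\sigma$. Then the vertices of $P$ move to the state obtained by appending the corresponding letter to $\sigma(Q)$.
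\item $I(P)\subseteq Q\setminus Q_\sigma$ for some $Q\in\cQ$. Then the vertices of $P$ stop at $\sigma$. In this case $\sigma(Q)$ is nonempty.
\end{itemize}

For each $k\le\ell$ there are at most $2^k(\ell+1)^r$ states of length $k$, since such a state is determined by the lengths of its words and by $k$ letters. So at most $2^\ell(\ell+1)^r/\eta$ vertices are discarded, and this is at most $|U|/2$ if $C$ is large. Hence there is $k\le\ell$ such that at least $|U|/(2\ell+2)$ vertices stop at states of length $k$.

The \emph{record} of such a vertex $v$ consists of the following data:
\begin{itemize}
\item the state $\sigma$ at which $v$ stops;
\item for each $Q$ with $\sigma(Q)$ nonempty, the piece $P_Q$ with which $v$ moved when the last letter of $\sigma(Q)$ was appended;
\item if $k<\ell$, the piece $P_*$ of $\sigma$ which contains $v$.
\end{itemize}
Every state visited by $v$ is obtained from $\sigma$ by truncating its words. So once $\sigma$ is known, each piece in the record belongs to one of at most $(\ell+1)^r$ states. The number of records is therefore at most
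\[
2^k(\ell+1)^r\cdot\big((\ell+1)^r\cdot O(L)\big)^{r+1}\le 2^kL^{O(1)} .
\]
If $C$ is large, some record is thus shared by a set $U'$ of at least $2^{-k}L^{-C}|U|$ vertices.

Fix this record. For each $Q$ with $\sigma(Q)$ nonempty, put $Q_\sigma$ into $\cI$, with weight equal to the length of $\sigma(Q)$. If $k<\ell$, also put $I(P_*)$ into $\cI$, with weight $0$. Then $\cI$ is a family with $w(\cI)=k$, and (a), (b) and (c) hold by construction. Finally, $I(P_Q)=Q_\sigma$, and $U'$ is contained in every piece of the record. This gives~(d).
\end{proof}

\subsection{Choosing intervals from different rounds}

A \emph{sequence of rounds} is a sequence of weighted families $\cI_1,\dots,\cI_m$ of the following kind. Put $\cQ_0=\{[n]\}$, and obtain $\cQ_e$ from $\cQ_{e-1}$ by cutting at both ends of every member of $\cI_e$. We require that $\cI_e$ satisfies Items (a) and (b) of Lemma~\ref{lem:round} with respect to $\cQ_{e-1}$. Round $e$ \emph{branches} if some member of $\cQ_{e-1}$ contains two members of $\cI_e$. A family of intervals from $\cI_1\cup\dots\cup\cI_m$ is \emph{rainbow} if its members come from different rounds.

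\begin{lemma}\label{lem:rainbow}
Let $\lambda=\lceil\log n\rceil$. Consider a sequence of rounds in which every round has weight at most $\lambda/d^2$, and which has no rainbow family of size $d+1$. Then the total weight is at most $d\lambda$, and at most $d^2+d$ rounds branch.
\end{lemma}

\begin{proof}
In this proof, ``interval'' refers to a member of $\cI_1\cup\dots\cup\cI_m$. Let $I\in\cI_e$, and let $J$ come from an earlier round. Then $J$ is a union of members of $\cQ_{e-1}$. By (a), either $I\cap J=\emptyset$, or $I\subsetneq J$ and $h(I)\le h(J)-w(I)$. It follows that each interval belongs to a unique round, that any two intervals are disjoint or nested, and that every chain of nested intervals has total weight at most $\lambda$.

Call an interval \emph{heavy} if the intervals contained in it (including itself) come from at least $d+1$ different rounds, and \emph{light} otherwise. Let $H_1,\dots,H_q$ be the minimal heavy intervals. They are pairwise disjoint.

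\begin{claim}\label{claim:extend}
If $F$ is a rainbow family and $k$ of the intervals $H_i$ avoid $F$, then $|F|+k\le d$. In particular, $q\le d$.
\end{claim}
\begin{proof}
Go through these $k$ intervals. As long as the current family has at most $d$ members, the next $H_i$ contains an interval from an unused round, which we add. If $|F|+k>d$, we reach a rainbow family of size $d+1$.
\end{proof}

\begin{claim}\label{claim:light}
At most $d^2$ rounds contain a light interval.
\end{claim}
\begin{proof}
The maximal light intervals are pairwise disjoint, and each light interval lies in one of them. Let $F$ be a rainbow family which is maximal subject to its members lying in different maximal light intervals. Then $|F|\le d$. The maximal light intervals used by $F$ together contain intervals from at most $d^2$ rounds. By the maximality of $F$, every other light interval comes from the same round as a member of $F$.
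\end{proof}

We now bound the total weight, distinguishing two cases.

\paragraph{Case 1:} $q\le d-1$. Every heavy interval contains some $H_i$, so the heavy intervals are covered by $q$ chains. By Claim~\ref{claim:light}, the total weight is at most $(d-1)\lambda+d^2\cdot\lambda/d^2=d\lambda$.

\paragraph{Case 2:} $q=d$. Claim~\ref{claim:extend} with $|F|=1$ shows that every interval meets some $H_i$. With $|F|=2$, it shows that no $H_i$ contains two disjoint intervals from different rounds. It suffices to prove that, for each $i$, the intervals of positive weight which meet $H_i$ form a chain.

Suppose instead that $I<I'$ are two of them. Neither can contain $H_i$, so both lie in $H_i$, and hence they come from the same round $e$. By (b), they lie in different members of $\cQ_{e-1}$. Thus there are a color $c$ with $\max I\le c<\min I'$ and an interval $J$ from an earlier round which contains exactly one of $c$ and $c+1$. Now $J$ meets $H_i$ without containing it, so $J\subseteq H_i$. Also, $J$ is disjoint from $I$ or from $I'$. So $H_i$ contains two disjoint intervals from different rounds, a contradiction.

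\medskip
It remains to count the branching rounds. Let $\nu_e$ be the largest number of pairwise disjoint heavy intervals in $\cI_1\cup\dots\cup\cI_e$, so that $0=\nu_0\le\nu_1\le\dots\le\nu_m=q\le d$. Suppose that round $e$ branches and has no light interval. Then some $Q\in\cQ_{e-1}$ contains two heavy members of $\cI_e$. In a family of intervals from earlier rounds, at most one member meets $Q$. Deleting it and adding the two new intervals shows that $\nu_e>\nu_{e-1}$. So there are at most $d$ such rounds, and Claim~\ref{claim:light} completes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Put $m=2d^3+d^2+d+1$ and $r=2^{5^m}$. By (b), a sequence of at most $m$ rounds has $|\cQ_e|\le5^e$ and fewer than $5^m$ intervals in total. So it has at most $r$ rainbow families. Let $t_0=t$, and for $1\le e\le m$ let $t_e$ and $C_e$ be the constants given by Lemma~\ref{lem:round} for $r$ and $t_{e-1}$. Set
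\[
\lambda=\lceil\log n\rceil,\qquad L=(d+1)\lambda,\qquad N=2^{d\lambda+1}L^{C_1+\dots+C_m}.
\]
Since $2^\lambda\le2n$, it suffices to prove the assertion for this $N$. By Ramsey's theorem we may assume that $n$ is large. Then $\log N\le L$ and $\ell_0:=\lfloor\lambda/d^2\rfloor\ge\lambda/(2d^2)$.

Suppose that $\chi$ has no monochromatic $K_t$ and no $t$-tree of depth $d+1$. We construct a sequence of rounds $\cI_1,\dots,\cI_m$, each of weight at most $\ell_0$, and sets $[N]=U_0\supseteq U_1\supseteq\dots\supseteq U_m$. Let $w_e$ be the total weight of the first $e$ rounds, and let $\cF_e$ be the collection of their rainbow families, including the empty one. We maintain the following properties, which hold for $e=0$.
\begin{enumerate}
\item $|U_e|\ge2^{d\lambda+1-w_e}L^{C_{e+1}+\dots+C_m}$.
\item Every $F\in\cF_e$ has size at most $d$, and $U_e$ is $(F,t_e)$-free.
\item $w_e\le d\lambda$.
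\end{enumerate}
Assume that they hold for $e-1$, and put $\ell_e=\min(\ell_0,\,d\lambda+1-w_{e-1})\ge1$. The triple $(U_{e-1},\cQ_{e-1},\cF_{e-1})$ is $(r,t_{e-1})$-admissible, and $|U_{e-1}|\ge2^{\ell_e}L^{C_e}$. Apply Lemma~\ref{lem:round} with $\ell=\ell_e$ to obtain $\cI_e$ and $U_e$. Then Item 1 holds. As $w_e\le d\lambda+1$, the set $U_e$ is nonempty. Each family in $\cF_e\setminus\cF_{e-1}$ has the form $F\cup\{I\}$, where $I\in\cI_e$ avoids $F\in\cF_{e-1}$. So by (d), $U_e$ is $(F',t_e)$-free for every $F'\in\cF_e$. Since $U_e$ is nonempty, no such $F'$ has size $d+1$. This proves Item 2, and Item 3 now follows from Lemma~\ref{lem:rainbow} applied to the first $e$ rounds.

If round $e$ does not branch, then its weight is $\ell_e$ by (c). As $w_e\le d\lambda$, this forces $\ell_e=\ell_0$. So at most $d\lambda/\ell_0\le2d^3$ rounds do not branch. By Lemma~\ref{lem:rainbow}, at most $d^2+d$ rounds branch. This contradicts the choice of $m$.
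\end{proof}

\section{Proof of Theorem~\ref{thm:g}}\label{sec:g}

The lower bound comes from a coloring of a grid.

\begin{lemma}\label{lem:grid}
For every $m\ge1$, there is a coloring $\psi$ of the pairs of an ordered set of size $m^2$, with colors in $[3m]$, which has no non-increasing triple.
\end{lemma}

\begin{proof}
Order $\mathbb Z_m^2$ arbitrarily. The colors are the pairs $(i,a)\in[3]\times\mathbb Z_m$, ordered so that $(i,a)<(j,b)$ whenever $i<j$. For vertices $x=(x_1,x_2)<y=(y_1,y_2)$, put
\[
\psi(x,y)=\begin{cases}(1,x_2+y_2)&\text{if }x_1=y_1,\\ (3,x_1+y_1)&\text{if }x_2=y_2,\\ (2,x_1+y_2)&\text{otherwise.}\end{cases}
\]
Each color $(1,a)$ or $(3,a)$ forms a matching. Let $x<y<z$. If $\psi(x,z)=\psi(x,y)$, then this color has first entry $2$, so $y_2=z_2$ and $\psi(y,z)$ has first entry $3$. If $\psi(x,z)=\psi(y,z)$, then this color again has first entry $2$, so $x_1=y_1$ and $\psi(x,y)$ has first entry $1$. In both cases $\psi(x,y)<\psi(y,z)$.
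\end{proof}

For the upper bound, put $\tau=40s$ and $N=n^{\tau^2}$, and fix $\chi:\binom{[N]}2\to[n]$. We need a standard application of dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:drc}
Let $W\subseteq[N]$ have size at least $n^{4\tau s}$, and let $c$ be a most frequent color on the pairs of $W$. Let $1\le m\le s$ and $t=\tau\lceil\sqrt m\,\rceil$. There is $X\subseteq W$ with $|X|\ge n^{-3t-1}|W|$ such that, for every $m$-subset $A\subseteq X$, at least $n^{-t}|W|$ vertices of $W$ come after $A$ and are joined to all of $A$ in color $c$. The same holds with ``before'' in place of ``after''.
\end{lemma}

\begin{proof}
At least $|W|^2/(4n)\ge n^{-3}|W|^2$ pairs in $W$ have color $c$. Sample $y_1,\dots,y_t\in W$ uniformly and independently. Let $X_0$ be the set of $x\in W$ with $x<y_i$ and $\chi(x,y_i)=c$ for all $i$. By convexity, $\mathbb E|X_0|\ge n^{-3t}|W|\ge2$. The expected number of $m$-subsets of $X_0$ which violate the conclusion is at most $N^mn^{-t^2}\le1$. Delete a vertex from each of them. For some outcome, at least $n^{-3t}|W|-1\ge n^{-3t-1}|W|$ vertices remain. The other statement is symmetric.
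\end{proof}

For an interval $J$, let $\omega_J(U)$ be the largest size of a non-increasing $J$-clique in $U$. For $c\in J$, write $J_{\ge c}=J\cap[c,n]$ and $J_{\le c}=J\cap[1,c]$. The following is immediate from the definition of a non-increasing set.
\begin{description}
\item[($*$)] Let $A<B$, where $A$ is a non-increasing $J_{\ge c}$-clique and $B$ is a non-increasing $J_{\le c}$-clique. If all edges between $A$ and $B$ have color $c$, then $A\cup B$ is a non-increasing $J$-clique.
\end{description}
A \emph{cover} for $U$ is a list $(J_1,k_1),\dots,(J_b,k_b)$ of intervals and positive integers such that $\bigcup_iJ_i=[n]$, $\sum_ik_i\le s-1$, and $\omega_{J_i}(U)\le k_i$ for all $i$. Its \emph{length} is $b$, and its \emph{potential} is $\sum_i\phi(k_i)$, where $\phi(k)=k-\sqrt k$.

\begin{lemma}\label{lem:cover}
Suppose that $|U|\ge n^{5\tau s}$ and that $U$ has a cover of length $b$ and potential $\Phi$. Then some $U'\subseteq U$ has a cover of length $b+1$ and potential $\Phi'$, where $|U'|\ge n^{-34\tau(\Phi-\Phi')}|U|$.
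\end{lemma}

\begin{proof}
For each entry $(J,k)$ of the cover and each $1\le p\le k-1$, we define two labelings $\alpha_p,\beta_p$ of $U$; the entry is suppressed from the notation. Put $\mu_p=\min(p,k-p)$ and $\varepsilon_p=n^{-8\tau\sqrt{\mu_p}}$. Go through the colors $c\in J$ in increasing order. As long as there is a set $S$ of unlabeled vertices with $|S|\ge\varepsilon_p|U|$ and $\omega_{J_{\ge c}}(S)\le p$, set $\alpha_p=c$ on $S$. The vertices left at the end get the label $\infty$. For every $c\in J$ we then have:
\begin{description}
\item[(i)] the set $\{\alpha_p\le c\}$ is a union of at most $1/\varepsilon_p$ sets $S$ with $\omega_{J_{\ge c}}(S)\le p$;
\item[(ii)] every $S\subseteq\{\alpha_p>c\}$ with $|S|\ge\varepsilon_p|U|$ has $\omega_{J_{\ge c}}(S)>p$.
\end{description}
Define $\beta_p$ symmetrically, going through $J$ in decreasing order, using $J_{\le c}$, and giving the label $-\infty$ to the vertices left at the end. Then (i) and (ii) hold for $\{\beta_p\ge c\}$ and $\{\beta_p<c\}$, respectively, with $J_{\le c}$ in place of $J_{\ge c}$.

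Altogether there are at most $2s$ labelings, each with at most $n+1\le n^2$ values. So all of them are constant on some $W\subseteq U$ with $|W|\ge n^{-\tau}|U|\ge n^{4\tau s}$. Let $c$ be a most frequent color in $W$, and fix an entry $(J,k)$ with $c\in J$. Let $p$ be the least index with $\alpha_p\le c$ on $W$, or $p=k$ if there is none. Similarly, let $q$ be the least index with $\beta_q\ge c$ on $W$, or $q=k$ if there is none.

\begin{claim}
$p+q\le k$.
\end{claim}
\begin{proof}
Suppose not, so that $p':=k+1-p$ satisfies $1\le p'\le q$. Put $m=\min(p,p')$ and $t=\tau\lceil\sqrt m\,\rceil$. We first check that every $S\subseteq W$ with $|S|\ge n^{-3t-1}|W|$ satisfies
\begin{equation}\label{eq:rich}
\omega_{J_{\ge c}}(S)\ge p\qquad\text{and}\qquad\omega_{J_{\le c}}(S)\ge p'.
\end{equation}
The first inequality is trivial for $p=1$. For $p\ge2$, we have $\alpha_{p-1}>c$ on $W$. Also, $\mu_{p-1}=\min(p-1,p')\ge\max(1,m-1)$, which gives $t\le2\tau\sqrt{\mu_{p-1}}$. Thus $|S|\ge n^{-3t-1-\tau}|U|\ge\varepsilon_{p-1}|U|$, and (ii) applies. The second inequality follows in the same way, since $\beta_{p'-1}<c$ on $W$ when $p'\ge2$.

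Suppose that $m=p$, and take $X$ from Lemma~\ref{lem:drc}. By~\eqref{eq:rich}, $X$ contains a non-increasing $J_{\ge c}$-clique $A$ of size $p$. By~\eqref{eq:rich} again, the vertices of $W$ which come after $A$ and are joined to it in color $c$ contain a non-increasing $J_{\le c}$-clique $B$ of size $p'$. If $m=p'$, we instead choose $B$ first and then $A$, using the other version of Lemma~\ref{lem:drc}. In both cases ($*$) gives $\omega_J(U)\ge p+p'=k+1$, a contradiction.
\end{proof}

In particular, $p,q\le k-1$. By (i) for $\alpha_p$ and $\beta_q$, there is $U'\subseteq W$ with $|U'|\ge\varepsilon_p\varepsilon_q|W|$, $\omega_{J_{\ge c}}(U')\le p$ and $\omega_{J_{\le c}}(U')\le q$. Replacing $(J,k)$ by $(J_{\ge c},p)$ and $(J_{\le c},q)$ gives a cover for $U'$. As $\phi$ is increasing on $[1,\infty)$,
\[
\Phi-\Phi'\ge\phi(k)-\phi(p)-\phi(k-p)=\sqrt p+\sqrt{k-p}-\sqrt k\ge\tfrac12\sqrt{\mu_p}\ge\tfrac12,
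\]
and likewise $\Phi-\Phi'\ge\frac12\sqrt{\mu_q}$. Therefore
\[
|U'|\ge n^{-\tau(1+8\sqrt{\mu_p}+8\sqrt{\mu_q})}|U|\ge n^{-34\tau(\Phi-\Phi')}|U|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Suppose that $\chi$ has no non-increasing set of size $s$. Then the single entry $([n],s-1)$ is a cover for $[N]$, of potential less than $s$. Apply Lemma~\ref{lem:cover} repeatedly. Potentials are nonnegative, so every set obtained has size at least $n^{\tau^2-34\tau s}=n^{6\tau s}$, and the process can always continue. But a cover has length at most $s-1$. This contradiction shows that $g(n,s)\le N=n^{1600s^2}$.

For the lower bound, let $m=\lfloor n/(3s-6)\rfloor$, which we may assume is positive. Let $\psi$ be the coloring from Lemma~\ref{lem:grid}, with vertex set $V$. Order $V^{s-2}$ lexicographically, and for $x<y$ with $\delta(x,y)=i$ put $\chi(x,y)=3m(i-1)+\psi(x_i,y_i)\in[n]$. A non-increasing triple $x<y<z$ must have $\delta(x,y)\ge\delta(y,z)$. If both were equal to $i$, then $x_i<y_i<z_i$ would be non-increasing for $\psi$. So $\delta$ strictly decreases along the consecutive pairs of a non-increasing set, and such a set has at most $s-1$ vertices. Hence $g(n,s)>m^{2s-4}$.
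\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The two bounds in Theorem~\ref{thm:general} differ by a polylogarithmic factor, which comes from the pigeonhole argument in Lemma~\ref{lem:round}. We have not been able to remove it, but we expect that it is unnecessary, at least for cliques.

\begin{conjecture}
$R_<(K_s^{(3)},P_n^{(3)})=O_s(n^{s-2})$.
\end{conjecture}

Although Theorem~\ref{thm:clique} might suggest otherwise, $d(H)$ is not determined by the longest monotone path in $H$. Let $H$ have vertex set $[4]$ and edges $123$ and $134$, so that it contains no $P_4^{(3)}$. Let $\pi$ be the identity on $[2]$. In a copy $x_1<\dots<x_4$ of $H$ in $L_\pi(m)$, the first edge would force $\delta(x_1,x_3)=1$ and the second would force $\delta(x_1,x_3)=2$. Hence $d(H)=2$, whereas $d(P_3^{(3)})=1$.

Gishboliner, Jin and Sudakov~\cite{GJS} also asked about the variant of $g(n,s)$ in which a triple only has to satisfy $\chi(x,y)\ge\chi(y,z)$. This function equals $R_<(K_s^{(3)},P_{n+2}^{(3)})$. One inequality follows from~\eqref{eq:red}, and for the other one colors $x<y<z$ blue exactly when $\chi(x,y)<\chi(y,z)$. So it is $n^{s-2+o(1)}$. For $g(n,s)$ itself, Theorem~\ref{thm:g} leaves the exponent between linear and quadratic in $s$.

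\begin{problem}
Is there an absolute constant $C$ such that $g(n,s)\le n^{Cs}$ for all $n\ge2$ and $s\ge3$?
\end{problem}

Finally, let $s>k\ge4$, and define $\mathrm{twr}_1(x)=x$ and $\mathrm{twr}_{i+1}(x)=2^{\mathrm{twr}_i(x)}$. As in~\cite{Mubayi,MS24}, one can insert Theorem~\ref{thm:clique} into the recursion of Erd\H{o}s and Rado~\cite{ER52}. This gives
\[
R_<(K_s^{(k)},P_n^{(k)})\le\mathrm{twr}_{k-2}\big(n^{3(s-k+1)+o(1)}\big).
\]
We do not know whether the exponent of $n$ at the top of the tower is the same for $K_s^{(k)}$ as for $P_s^{(k)}$, as it is when $k=3$.

\end{document}
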